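\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\at}{{\mathtt{a}}}
\newcommand{\mi}{\underline}
\newcommand{\ma}{\overline}
\newcommand{\NH}{\mathcal{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\symm}{\mathbf{S}}
\newcommand{\DLL}{\mathbb{DLL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\LR}{LR}
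\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\DL}{DL}

\title{An explicit Leibniz rule for all double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the operators in the atomic Leibniz rule of Elias, Ko, Libedinsky and Patimo. We prove the rule for every realization over every commutative ring, extend it to every double coset, and determine exactly when the atomic operators are unique. As a consequence, atomic polynomial forcing holds for all Frobenius realizations, with explicit lower terms.
\end{abstract}

\maketitle

\section{Introduction}

Elias, Ko, Libedinsky and Patimo \cite{EKLP} found a Leibniz rule for the Demazure operator of an atomic double coset. They left open how to compute its coefficients, for which realizations it holds, and whether it extends to other double cosets. This paper answers the three questions.

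\subsection{}
Let $(W,S)$ be a Coxeter system and $V$ a realization of it over a commutative ring $\Bbbk$ (see \S\ref{ss:real}). The polynomial ring $R=\operatorname{Sym}(V)$ carries Demazure operators $\pa_s$, for $s\in S$, which satisfy
\begin{equation}\label{eq:twisted}
\pa_s(fg)=s(f)\,\pa_s(g)+\pa_s(f)\,g .
\end{equation}
When $V$ is \emph{balanced} they obey the braid relations, so there is an operator $\pa_w$ for each $w\in W$. We state our results for balanced realizations, and remove this assumption in \S\ref{s:unbalanced}.

A subset $I\subset S$ is \emph{finitary} if it generates a finite subgroup $W_I$, whose longest element is then denoted $w_I$. We put $R^I=\bigcap_{s\in I}\ker\pa_s$. This is the ring of $W_I$-invariants provided that no simple root is a zero divisor, as is the case throughout \cite{EKLP}.

For finitary $I,J$, an \emph{$(I,J)$-coset} is an element $p\in W_I\backslash W/W_J$. It has a minimal element $\mi p$ and a maximal element $\ma p$, and $q\le p$ means $\mi q\le\mi p$ in the Bruhat order. Its \emph{redundancies} are
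\[ \LR(p)=I\cap \mi pJ\mi p^{-1},\qquad \RR(p)=\mi p^{-1}I\mi p\cap J. \]
Its Demazure operator $\pa_p\colon R^J\to R^I$ is the restriction of $\pa_{\ma pw_J}$, see \cite{Dem}.

Let $M$ be finitary, $t\in M$, $J=M\setminus\{t\}$ and $I=w_MJw_M$. The $(I,J)$-coset $\at$ of $w_M$ is called \emph{atomic}. It satisfies $\mi\at=w_Mw_J=w_Iw_M$, and the cosets below it are the other $(I,J)$-cosets in $W_M$. The letter $\at$ always comes with these $M,t,I,J$. An \emph{atomic Leibniz rule} is a family of $R^M$-linear maps $T_q\colon R^J\to R^{\RR(q)}$ such that
\begin{equation}\label{eq:atomic}
\pa_\at(fg)=\mi\at(f)\,\pa_\at(g)+\sum_{q<\at}\pa_{\ma qw_J}\bigl(T_q(f)\,g\bigr)\qquad\text{for all }f,g\in R^J .
\end{equation}

\subsection{}
By \cite[Theorem A]{EKLP}, such a family exists and is unique in two cases. The first is that of Soergel--Williamson realizations, which are in particular reflection faithful over an infinite field of characteristic other than $2$. The second is $\symm_n$ acting on $\Z[x_1,\dots,x_n]$. Existence passes to realizations derived from these \cite[\S3.3]{EKLP}. Finding the $T_q$ explicitly is posed as an open problem in \cite[Remark 1.2]{EKLP}. Our first result (Theorem \ref{thm:atomic}) solves it and removes the restrictions on the realization.

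\begin{lettertheorem}\label{A}
For every balanced realization over every commutative ring, and every atomic coset $\at$, an atomic Leibniz rule is given by
\begin{equation}\label{eq:closed}
T_q=(-1)^{\ell(z_q)+1}\,w_J\circ\pa_{z_q},\qquad z_q:=\ma q^{\,-1}w_M .
\end{equation}
\end{lettertheorem}

Neither faithfulness nor Demazure surjectivity is assumed. We also obtain a closed formula for the leftward variant of the rule.

\subsection{}
In \cite[\S2.2]{EKLP} it is asked which cosets $p$ satisfy a rule of the same shape, either for all $f\in R^J$ or for all $f\in\mi p^{-1}(R^I)$. To answer this we use Macdonald's skew divided differences \cite[Chapter II]{Mac}, normalized as follows. For a reduced word $w=s_1\cdots s_n$, put
\begin{equation}\label{eq:skew}
\pa_{w/x}=\sum\theta_1\circ\cdots\circ\theta_n .
\end{equation}
The sum runs over the subwords which are reduced words for $x$. Here $\theta_i=s_i$ if the $i$-th letter belongs to the subword, and $\theta_i=\pa_{s_i}$ otherwise. Our second result is Theorem \ref{thm:general}.

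\begin{lettertheorem}\label{B}
Fix any balanced realization and any $(I,J)$-coset $p$. For all $f\in\mi p^{-1}(R^I)$ and $g\in R^J$,
\begin{equation}\label{eq:general}
\pa_{\ma pw_J}(fg)=\mi p(f)\,\pa_p(g)+\sum_{q<p}\pa_{\ma qw_J}\bigl(T^p_q(f)\,g\bigr),
\end{equation}
where
\[ T^p_q(f)=-\,w_J\,\pa_{\ma p^{\,-1}w_I/\,\ma q^{\,-1}w_I}\bigl(\mi p(f)\bigr)\in R^{\RR(q)} . \]
\end{lettertheorem}

\subsection{}
The third result, proved in \S\ref{s:unique}, settles uniqueness and shows that the range of $f$ in Theorem \ref{B} is optimal. Note that $R^{\RR(p)}$ contains both $R^J$ and $\mi p^{-1}(R^I)$. Call $\pa_\at$ \emph{nondegenerate} if no nonzero $b\in R^J$ satisfies $\pa_\at(bR^J)=0$.

\begin{lettertheorem}\label{C}
Fix a balanced realization.
\begin{enumerate}
\item The atomic Leibniz rule for $\at$ is unique if and only if $\ell(\mi\at)=1$ or $\pa_\at$ is nondegenerate.
\item Suppose that $\Bbbk$ is a domain, the simple roots are nonzero, and $M$ is connected with $|M|\ge2$. Then the rule for $\at$ is unique if and only if $W_M$ acts faithfully on $V$.
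\item Suppose that $\Bbbk$ is a domain and $W$ acts faithfully. Let $p$ be an $(I,J)$-coset and $f\in R^{\RR(p)}$. There exist $h,b_q\in R$ with
\begin{equation}\label{eq:anyrule}
\pa_{\ma pw_J}(fg)=h\,\pa_p(g)+\sum_{q<p}\pa_{\ma qw_J}(b_q\,g)\qquad\text{for all }g\in R^J
\end{equation}
if and only if $f\in\mi p^{-1}(R^I)$, and then $h=\mi p(f)$ and $b_q=T^p_q(f)$. Such a rule exists for every $f\in R^J$ if and only if $\LR(p)=I$.
\end{enumerate}
\end{lettertheorem}

\subsection{}
The purpose of the rule in \cite{EKLP} is polynomial forcing in the singular Soergel bimodule $B_\at=R^I\ot_{R^M}R^J$. For a Frobenius realization, one has double leaves $\DLL_r(q,b)\in\End(B_\at)=B_\at$, indexed by $q\le\at$ and $b\in R^{\RR(q)}$. Those with $q<\at$ span a submodule $\DL_{<\at}$ of the ideal of lower terms $\End_{<\at}(B_\at)$. We recall these notions in \S\ref{s:forcing}.

\begin{lettertheorem}\label{D}
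For every Frobenius realization and every $f\in R^J$,
\[ 1\ot f-\mi\at(f)\ot1=\sum_{q<\at}(-1)^{\ell(z_q)+1}\,\DLL_r\bigl(q,\,w_J\pa_{z_q}(f)\bigr). \]
Double leaves give an isomorphism $\bigoplus_{q\le\at}R^{\RR(q)}\to\End(B_\at)$. Moreover, $\DL_{<\at}$ and $\End_{<\at}(B_\at)$ both equal the kernel of $\mu\colon h\ot f\mapsto h\,\mi\at(f)$.
\end{lettertheorem}

In \cite{EKLP}, the equality $\DL_{<\at}=\End_{<\at}(B_\at)$ is proved for the smaller class of almost Soergel--Williamson realizations. We do not treat polynomial forcing for non-atomic cosets.

\subsection{}
The proofs of Theorems \ref{A}--\ref{C} do not use Soergel bimodules. They take place in the nilHecke ring of Kostant and Kumar \cite{KK}, which we first construct for an arbitrary realization. The main step is Theorem \ref{thm:normal}. It says that an element killed on the left by the generators in $I$, and on the right by those in $J$, is a sum of one term for each double coset $q$. This term can be read off from a single coefficient, the one at $\ma q$.

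Theorem \ref{thm:normal} takes the place of Williamson's standard filtrations \cite{Wil}. Abe \cite{Abe} has extended Williamson's theory to more realizations, still assuming faithfulness on the finite parabolic subgroups and excluding their torsion primes. Related parabolic nilHecke algebras are studied geometrically over $\mathbb C$ by Sauter \cite{Sau}. The other ingredient of \eqref{eq:closed} is a Leibniz formula for the longest element (Proposition \ref{prop:longest}). For symmetric groups that formula is due to Macdonald \cite[(5.7)]{Mac}; see also Kirillov \cite[\S5]{Kir}. For skew divided differences in other finite Coxeter groups, see \cite{Bar}.

\section{Examples and remarks}

In the first two examples $W=\symm_4$, with simple reflections $s=(12)$, $t=(23)$, $u=(34)$, and $I=J=\{s,u\}$. There are three cosets $\at>q>r$, with minimal elements $tsut$, $t$ and $e$.

\begin{ex}
Here $z_q=t$ and $z_r=tsut$. Theorem \ref{A} says that, for $f,g\in R^J$,
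\[ \pa_{tsut}(fg)=tsut(f)\,\pa_{tsut}(g)+\pa_{sut}\bigl(su\pa_t(f)\,g\bigr)-\pa_{tsut}(f)\,g . \]
This is \cite[Example 2.1]{EKLP} with a simpler last term. For $f=x_1^2x_2^2$ and $g=1$, we have $su\pa_t(f)=x_2^2(x_1+x_4)$, and the identity reads $1=0+2-1$.
\end{ex}

\begin{ex}
For the non-atomic coset $q$, Theorem \ref{B} gives $T^q_r=-su\circ\pa_{sut}\circ t=\pa_{sut}$. Thus $\pa_{sut}(fg)=t(f)\pa_{sut}(g)+\pa_{sut}(f)g$ for $f\in t(R^I)$ and $g\in R^J$. This is the identity observed in \cite[Example 2.4]{EKLP}.
\end{ex}

\begin{ex}
Uniqueness can fail. Take the root realization of type $G_2$ over $\mathbb F_2$, with $M=\{s,t\}$ and $J=\{s\}$. Its Cartan matrix is that of type $A_2$, so $\pa_w=0$ when $\ell(w)\ge4$. Hence $\pa_\at=0$, and the zero family satisfies \eqref{eq:atomic}. The family \eqref{eq:closed} is different: one of its members is $s\pa_t$, which sends $\alpha_s\in R^J$ to $1$.
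\end{ex}

\begin{rem}
Every Kac--Moody root datum gives a balanced realization over every commutative ring. So Theorems \ref{A} and \ref{B} hold for all finite and affine Weyl groups over $\Z$ and in every characteristic, torsion primes included.
\end{rem}

\section{The nilHecke ring}\label{s:nilhecke}

\subsection{Realizations}\label{ss:real}

We follow \cite[\S3.1]{EW} and \cite[\S3.1]{EKLP}. Let $V$ be a free $\Bbbk$-module of finite rank, with elements $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$ such that $\alpha_s^\vee(\alpha_s)=2$. Given $s\ne t$, let $s_1,s_2,s_3,\dots$ be the sequence $s,t,s,\dots$. The two-colored quantum numbers are defined by
\[ [0]_s=0,\quad [1]_s=1,\quad [2]_s=-\alpha_s^\vee(\alpha_t),\quad [k+1]_s=[2]_{s_k}[k]_s-[k-1]_s, \]
and symmetrically for $t$.

\begin{defn}
These data form a \emph{realization} if $s(v)=v-\alpha_s^\vee(v)\alpha_s$ defines an action of $W$, and $[m]_s=[m]_t=0$ whenever $m=m_{st}$ is finite. For such pairs put $\kappa_{st}=[m-1]_s$. The realization is \emph{balanced} if all $\kappa_{st}$ equal $1$.
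\end{defn}

Induction on $k$ gives $s_k\cdots s_2(\alpha_s^\vee)=[k]_s\alpha^\vee_{s_k}+[k-1]_s\alpha^\vee_{s_{k+1}}$. In particular
\begin{equation}\label{eq:coroot}
s_m\cdots s_2(\alpha_s^\vee)=\kappa_{st}\,\alpha^\vee_{s_{m+1}} .
\end{equation}
Outside \S\ref{s:unbalanced}, all realizations are balanced.

The operator $\pa_s$ is the $\Bbbk$-linear extension of $\alpha_s^\vee$ to $R$ which satisfies \eqref{eq:twisted}. We use the standard identities
\begin{equation}\label{eq:rankone}
s=1-\alpha_s\pa_s,\qquad s\pa_s=\pa_s=-\pa_ss,\qquad\pa_s^2=0 .
\end{equation}
They hold over any $\Bbbk$, since they hold on $V$ and pass to products by \eqref{eq:twisted} and the commutativity of $R$. Thus $R^I$ is a subring fixed by $W_I$, and $\pa_s$ is $R^I$-linear for $s\in I$.

\subsection{Double cosets}

We write $x.y$ for a product in which lengths add. Let $W^J$ and ${}^IW$ be the sets of minimal representatives of $W/W_J$ and $W_I\backslash W$. We need the following standard facts, see \cite[\S2.1]{GePf} and \cite[\S2.1]{Wil}.
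\begin{itemize}
\item If $q$ is an $(I,J)$-coset and $K=\LR(q)$, then
\begin{equation}\label{eq:howlett}
W_I\cap\mi qW_J\mi q^{-1}=W_K,\qquad \ma q=(w_Iw_K).\mi q.w_J .
\end{equation}
\item An element is maximal in its $(I,J)$-coset if and only if its left descent set contains $I$ and its right descent set contains $J$.
\item The map $W\to W_I\backslash W/W_J$ preserves the Bruhat order.
\item (Deodhar's lemma.) If $z\in{}^IW$, $t\in S$ and $zt>z$, then either $zt\in{}^IW$, or $zt=sz$ with $s\in I$.
\end{itemize}

\subsection{The basis}

Let $C$ be the nilCoxeter algebra over $\Bbbk$. It is generated by elements $D_s$, subject to $D_s^2=0$ and the braid relations. It has a basis $\{D_w\}$, in which $D_xD_y$ equals $D_{xy}$ if lengths add and is zero otherwise. We write $D_I=D_{w_I}$.

\begin{defn}
The \emph{nilHecke ring} $\NH$ is the $\Bbbk$-algebra generated by the algebras $R$ and $C$, subject to
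\begin{equation}\label{eq:NH}
D_sf=s(f)D_s+\pa_s(f)\qquad(s\in S,\ f\in R).
\end{equation}
\end{defn}

By \eqref{eq:rankone}, this relation is equivalent to $fD_s=D_s\,s(f)+\pa_s(f)$. So $\NH$ has an anti-involution $*$ which fixes $R$ and sends $D_w$ to $D_{w^{-1}}$.

\begin{prop}\label{prop:PBW}
The $D_w$ form a basis of $\NH$, both as a left and as a right $R$-module. The ring $R$ is an $\NH$-module on which $D_s$ acts by $\pa_s$.
\end{prop}

\begin{proof}
By \eqref{eq:NH} the $D_w$ span $\NH$ on the left. Define operators on the left $R$-module $R\ot_\Bbbk C$ by
\[ E_s(f\ot c)=s(f)\ot D_sc+\pa_s(f)\ot c . \]
They satisfy \eqref{eq:NH} by \eqref{eq:twisted}, and $E_s^2=0$ by \eqref{eq:rankone}.

To check the braid relation, let $m=m_{st}<\infty$, $w=s_1\cdots s_m$ and $v\in V$. When we move $v$ to the left through $E_{s_1}\cdots E_{s_m}$, each correction term is a scalar times this product with one factor omitted. Omitting an inner factor gives zero. By \eqref{eq:coroot} we get
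\begin{equation}\label{eq:chevalley}
\begin{split}
E_{s_1}\cdots E_{s_m}v={}&w(v)E_{s_1}\cdots E_{s_m}+\alpha^\vee_{s_m}(v)E_{s_1}\cdots E_{s_{m-1}}\\
&+\kappa_{st}\,\alpha^\vee_{s_{m+1}}(v)E_{s_2}\cdots E_{s_m}.
\end{split}
\end{equation}
As $\kappa_{st}=\kappa_{ts}=1$, exchanging $s$ and $t$ exchanges the last two terms. So the difference $P=E_{s_1}\cdots E_{s_m}-E_{s_2}\cdots E_{s_{m+1}}$ satisfies $Pv=w(v)P$. Since $V$ generates $R$, we have $Pf=w(f)P$ for all $f\in R$. Also $P(1\ot c)=0$, by the braid relation in $C$. Hence $P=0$.

Thus $R\ot C$ is an $\NH$-module. In it $D_w(1\ot1)=1\ot D_w$, so the $D_w$ are independent on the left. Applying $*$ gives the statement on the right. The quotient of this module by $\bigoplus_{w\ne e}R\ot D_w$ is $R$, with $D_s$ acting by $\pa_s$.
\end{proof}

In particular the $\pa_s$ satisfy the braid relations; compare \cite[Claim A.7]{Eli}. The action of $n\in\NH$ on $g\in R$ is written $n(g)$. This action need not be faithful.

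We write $n=\sum_xn_xD_x=\sum_xD_xn^x$, and call $n_x$ and $n^x$ the \emph{left} and \emph{right coefficients} of $n$ at $x$. Iterating \eqref{eq:NH} gives
\begin{equation}\label{eq:expand}
D_wf=\sum_{x\le w}\pa_{w/x}(f)\,D_x,\qquad \pa_{w/w}=w .
\end{equation}
So \eqref{eq:skew} does not depend on the reduced word. Let $\NH_I=\bigoplus_{u\in W_I}RD_u=\bigoplus_{u\in W_I}D_uR$ be the nilHecke ring of $W_I$. It centralizes $R^I$.

\begin{lem}\label{lem:basic}
Let $I,J$ be finitary and $n\in\NH$.
\begin{enumerate}
\item If $D_sn=0$ for all $s\in I$, then $n=\sum_{z\in{}^IW}D_I\,c_z\,D_z$ for unique $c_z\in R$, namely $c_z=w_I(n_{w_Iz})$.
\item If $\sum_{x\in W^J}D_x\,b_x\,D_J=0$ with $b_x\in R$, then all $b_x$ are zero.
\item We have $nD_J=0$ if and only if $n_x=0$ for all $x\in W^J$. In this case $n(R^J)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ring $\NH$ is a free left $\NH_I$-module with basis $\{D_z\}_{z\in{}^IW}$. The right $R$-basis of $\NH_I$ shows that its elements killed on the left by all $D_s$, $s\in I$, are those of $D_IR$. This gives the expansion. By \eqref{eq:expand}, its left coefficient at $w_Iz$ is $w_I(c_z)$.

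(2) Apply $*$ and the uniqueness in (1).

(3) We have $nD_J=\sum_{x\in W^J}n_xD_{xw_J}$, and $\pa_x$ kills $R^J$ for $x\notin W^J$.
\end{proof}

By (3), an equality $nD_J=n'D_J$ implies $n(g)=n'(g)$ for all $g\in R^J$, even if $g$ is not in the image of $\pa_{w_J}$. We refer to this as \emph{evaluating on $R^J$}. It is the reason why Demazure surjectivity will not be needed.

\begin{lem}\label{lem:conj}
If $x\in W$ and $s,s'\in S$ satisfy $xs=s'x>x$, then $x\pa_s=\pa_{s'}x$. Consequently $\mi q(R^{\RR(q)})=R^{\LR(q)}$ for every coset $q$. If $M$ is finitary and $s\in M$, then $w_M\pa_sw_M=-\pa_{w_Msw_M}$.
\end{lem}

\begin{proof}
No reduced word for $x$ ends in $s$, and none begins with $s'$. So \eqref{eq:skew} gives $\pa_{xs/x}=x\pa_s$ when computed from a word ending in $s$, and $\pa_{xs/x}=\pa_{s'}x$ when computed from a word beginning with $s'$. For the second claim take $x=\mi q$. For the third take $x=w_Ms$ and use \eqref{eq:rankone}.
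\end{proof}

\section{Leibniz rules}\label{s:rules}

\subsection{A normal form}

Fix finitary $I,J$ and put
\[ \NH(I,J)=\{n\in\NH\mid D_sn=0\text{ for }s\in I,\ \ nD_t=0\text{ for }t\in J\}. \]
For an $(I,J)$-coset $q$, and for $c\in R^{\LR(q)}$ and $b\in R^{\RR(q)}$, define
\[ \sL_q(c)=D_I\,c\,D_{w_I\ma q},\qquad \sR_q(b)=D_{\ma qw_J}\,b\,D_J . \]
Then $\sR_q(b)=\sL_{q^{-1}}(b)^*$, where $q^{-1}$ is a $(J,I)$-coset.

Let $K=\LR(q)$. By \eqref{eq:howlett} we have $w_K.(w_I\ma q)=\mi q.w_J$. Since $D_K$ commutes with $c$, it follows that
\begin{equation}\label{eq:Lalt}
\sL_q(c)=D_{w_Iw_K}\,c\,D_{\mi q}\,D_J .
\end{equation}
The two expressions show that $\sL_q(c)\in\NH(I,J)$. Applying $*$, we also get $\sR_q(b)\in\NH(I,J)$.

\begin{thm}\label{thm:normal}
Let $n\in\NH(I,J)$. Then $w_I(n_{\ma q})\in R^{\LR(q)}$ and $w_J(n^{\ma q})\in R^{\RR(q)}$ for every $(I,J)$-coset $q$, and
\[ n=\sum_q\sL_q\bigl(w_I(n_{\ma q})\bigr)=\sum_q\sR_q\bigl(w_J(n^{\ma q})\bigr). \]
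\end{thm}

\begin{proof}
Write $n=\sum_{z\in{}^IW}D_Ic_zD_z$ as in Lemma \ref{lem:basic}(1), and let $t\in J$. If $zt=sz$ with $s\in I$, then
\[ D_Ic_zD_zD_t=D_Ic_zD_sD_z=D_I\bigl(D_s\,s(c_z)+\pa_s(c_z)\bigr)D_z=D_I\,\pa_s(c_z)\,D_z . \]
So Deodhar's lemma gives
\[ 0=nD_t=\sum_{z<zt\in{}^IW}D_I\,c_z\,D_{zt}\ +\sum_{zt=sz,\ s\in I}D_I\,\pa_s(c_z)\,D_z . \]
The indices $zt$ in the first sum have $t$ as a right descent, and the indices $z$ in the second do not. By the uniqueness in Lemma \ref{lem:basic}(1), we conclude that
\begin{itemize}
\item[(a)] $c_z=0$ if $z<zt\in{}^IW$ for some $t\in J$;
\item[(b)] $\pa_s(c_z)=0$ if $s\in I\cap zJz^{-1}$.
\end{itemize}

Suppose that $c_z\ne0$, and let $t\in J$. By (a), either $zt<z$, or $zt=sz$ with $s\in I$. In both cases $w_Izt<w_Iz$. Hence $w_Iz=\ma q$ for an $(I,J)$-coset $q$.

Put $K=\LR(q)$. By \eqref{eq:howlett} we have $z=w_K\mi qw_J$, so $z^{-1}Kz=w_J\RR(q)w_J\subset J$. Now (b) gives $c_z\in R^K$. As $c_z=w_I(n_{\ma q})$, this proves the first expansion. The second follows by applying the first to $n^*\in\NH(J,I)$.
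\end{proof}

\subsection{Arbitrary cosets}

The rightward and leftward Leibniz rules are the two changes of coordinates between these expansions.

\begin{thm}\label{thm:general}
Let $p$ be an $(I,J)$-coset, $f\in R^{\RR(p)}$ and $h\in R^{\LR(p)}$. Then
\begin{align}
\sR_p(f)&=\sL_p\bigl(\mi p(f)\bigr)+\sum_{q<p}\sL_q\bigl(w_I\,\pa_{\ma pw_J/\,\ma qw_J}(f)\bigr),\label{eq:RtoL}\\
\sL_p(h)&=\sR_p\bigl(\mi p^{-1}(h)\bigr)+\sum_{q<p}\sR_q\bigl(w_J\,\pa_{\ma p^{\,-1}w_I/\,\ma q^{\,-1}w_I}(h)\bigr).\label{eq:LtoR}
\end{align}
The arguments of $\sL_q$ and $\sR_q$ lie in $R^{\LR(q)}$ and $R^{\RR(q)}$ respectively. In particular, Theorem \ref{B} holds.
\end{thm}

\begin{proof}
By \eqref{eq:expand},
\[ \sR_p(f)=\sum_{x\in W^J}\pa_{\ma pw_J/x}(f)\,D_{xw_J}. \]
So its left coefficient at $\ma q$ is $\pa_{\ma pw_J/\,\ma qw_J}(f)$. This vanishes unless $\ma qw_J\le\ma pw_J$, which implies $q\le p$. For $q=p$ and $K=\LR(p)$, equation \eqref{eq:howlett} and Lemma \ref{lem:conj} give $w_I\ma pw_J(f)=w_K\mi p(f)=\mi p(f)$. Thus \eqref{eq:RtoL} follows from Theorem \ref{thm:normal}. Applying $*$ to \eqref{eq:RtoL} for $p^{-1}$ gives \eqref{eq:LtoR}.

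Now suppose that $h=\mi p(f)$ lies in $R^I$. Then $h$ commutes with $D_I$, so $\sL_p(h)=hD_{\ma pw_J}D_J$. Evaluating \eqref{eq:LtoR} on $R^J$ yields \eqref{eq:general}.
\end{proof}

\begin{rem}
Evaluating \eqref{eq:RtoL} with the help of \eqref{eq:Lalt} gives a leftward rule for every coset. For all $f\in R^{\RR(p)}$ and $g\in R^J$,
\[ \pa_{\ma pw_J}(fg)=\sum_{q\le p}\pa_{w_Iw_{\LR(q)}}\Bigl(w_I\pa_{\ma pw_J/\,\ma qw_J}(f)\cdot\pa_{\mi q}(g)\Bigr). \]
Unlike \eqref{eq:general}, this applies to every $f\in R^J$.
\end{rem}

\subsection{Atomic cosets}

For a longest element, the sums over subwords collapse to a single term.

\begin{prop}\label{prop:longest}
Let $M$ be finitary and $f\in R$. Then
\begin{align}
w_M(f)\,D_M&=\sum_{x.y=w_M}(-1)^{\ell(y)}\,D_x\,\pa_y(f),\label{eq:long1}\\
D_M\,f&=\sum_{x\in W_M}w_M\pa_{w_Mx}(f)\,D_x .\label{eq:long2}
\end{align}
\end{prop}

\begin{proof}
Let $n$ be the right side of \eqref{eq:long1}, and fix $s\in M$. The factorizations of $w_M$ come in pairs $(xs,y)$ and $(x,sy)$, where $x.s.y=w_M$. With $F=\pa_y(f)$, such a pair contributes
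\[ (-1)^{\ell(y)}D_x\bigl(D_sF-\pa_s(F)\bigr)=(-1)^{\ell(y)}D_x\,s(F)\,D_s . \]
Hence $nD_s=0$ for all $s\in M$. Since $n\in\NH_M$, this forces $n\in RD_M$. Only the term $D_Mf$ contributes to the left coefficient of $n$ at $w_M$, which is therefore $w_M(f)$. This proves \eqref{eq:long1}.

Replace $f$ by $w_M(f)$ and apply $*$. We find that the left coefficient of $D_Mf$ at $x$ is $(-1)^{\ell(xw_M)}\pa_{xw_M}w_M(f)$. By Lemma \ref{lem:conj} this equals $w_M\pa_{w_Mx}(f)$.
\end{proof}

\begin{thm}\label{thm:atomic}
The operators \eqref{eq:closed} form an atomic Leibniz rule. Moreover, the operators $T'_q=\mi\at\circ\pa_{z_q^{-1}}$ are $R^M$-linear maps $R^J\to R^{\LR(q)}$, and for $f,g\in R^J$,
\[ \pa_\at(fg)=\mi\at(f)\,\pa_\at(g)+\sum_{q<\at}\pa_{w_Iw_{\LR(q)}}\bigl(T'_q(f)\,\pa_{\mi q}(g)\bigr). \]
\end{thm}

The last identity is the leftward atomic Leibniz rule of \cite[Definition 3.11]{EKLP}.

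\begin{proof}
Linearity over $R^M$ is clear from the formulas. Let $f\in R^J$. Then $w_M(f)=\mi\at(f)$ lies in $R^I$ by Lemma \ref{lem:conj}, so $\mi\at(f)D_M\in\NH(I,J)$. By \eqref{eq:long1}, its right coefficient at $\ma q$ is $(-1)^{\ell(z_q)}\pa_{z_q}(f)$ if $q\le\at$, and zero otherwise. Theorem \ref{thm:normal} shows that $T_q(f)\in R^{\RR(q)}$ and that
\[ \mi\at(f)\,D_{\mi\at}D_J=\sR_\at(f)-\sum_{q<\at}\sR_q\bigl(T_q(f)\bigr). \]
Evaluating on $R^J$ gives \eqref{eq:atomic}.

Similarly, by \eqref{eq:long2} the element $\sR_\at(f)=D_Mf$ has left coefficient $w_M\pa_{z_q^{-1}}(f)$ at $\ma q$. Theorem \ref{thm:normal} gives $T'_q(f)\in R^{\LR(q)}$ and $\sR_\at(f)=\sum_{q\le\at}\sL_q(T'_q(f))$, where $T'_\at=\mi\at$. Now use \eqref{eq:Lalt} and evaluate on $R^J$.
\end{proof}

\section{Uniqueness and optimality}\label{s:unique}

\subsection{Independence of Demazure operators}

Let $J\subset M\subset S$, with $J$ finitary. We call the pair $(M,J)$ \emph{independent} if the maps $\pa_x\colon R^J\to R$, for $x\in W_M\cap W^J$, are linearly independent over $R$. By Lemma \ref{lem:basic}(3), this is equivalent to the implication
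\begin{equation}\label{eq:indep}
n\in\NH_M,\quad n(R^J)=0\quad\Longrightarrow\quad nD_J=0 .
\end{equation}

\begin{lem}\label{lem:nondeg}
Let $M$ be finitary. Then $(M,J)$ is independent if and only if no nonzero $b\in R^J$ satisfies $\pa_{w_Mw_J}(bR^J)=0$.
\end{lem}

\begin{proof}
If such a $b$ exists, then $n=D_{w_Mw_J}b$ violates \eqref{eq:indep}, by Lemma \ref{lem:basic}(2).

Conversely, suppose that $n$ violates \eqref{eq:indep}. Choose $w\in W_M$ of maximal length with $D_wnD_J\ne0$, and replace $n$ by $D_wn$. We still have $n(R^J)=0$, and now $nD_J\in\NH(M,J)\cap\NH_M$. The group $W_M$ is a single $(M,J)$-coset, with right redundancy $J$. So Theorem \ref{thm:normal} gives $nD_J=D_{w_Mw_J}bD_J$ for some nonzero $b\in R^J$. Evaluating on $R^J$, we get $\pa_{w_Mw_J}(bR^J)=0$.
\end{proof}

Suppose that no simple root is a zero divisor, and let $Q$ be the localization of $R$ at all the $w(\alpha_s)$. Expand $\pa_s=\alpha_s^{-1}(1-s)$ along a reduced word for $x\in W^J$. This gives an equality of maps $R^J\to Q$,
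\begin{equation}\label{eq:triangular}
\pa_x=\sum_{y\in W^J,\ y\le x}c_{x,y}\,y,\qquad c_{x,y}\in Q,\quad c_{x,x}\in Q^\times .
\end{equation}

\begin{lem}\label{lem:galois}
Let $\Bbbk$ be a domain and the simple roots be nonzero. Let $Z$ be the kernel of the action of $W_M$ on $V$. The pointwise stabilizer of $R^J$ in $W_M$ is $W_JZ$, and $(M,J)$ is independent if and only if $Z\subset W_J$.
\end{lem}

\begin{proof}
The fraction field of $R^J$ is the fixed field of the finite group $W_J$ in the fraction field of $R$. So the first claim follows from Artin's theorem. By \eqref{eq:triangular} and Dedekind's lemma, $(M,J)$ is independent if and only if the elements of $W_M\cap W^J$ have distinct restrictions to $R^J$. By the first claim, this means $W_JZ=W_J$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}[Proof of (1)]
If $\ell(\mi\at)=1$, then the only coset below $\at$ is $q=W_J$, and $\pa_{\ma qw_J}$ is the identity. So $T_q(f)$ is determined by \eqref{eq:atomic} with $g=1$.

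Suppose that $\pa_\at$ is nondegenerate. Given two rules and $f\in R^J$, let $b_q$ be the difference of the two values of $T_q(f)$. Then $\sum_qD_{\ma qw_J}b_q$ kills $R^J$. Lemma \ref{lem:nondeg} gives $\sum_qD_{\ma qw_J}b_qD_J=0$, and Lemma \ref{lem:basic}(2) gives $b_q=0$.

Finally, suppose that $\ell(\mi\at)>1$, and that $\pa_\at(bR^J)=0$ for a nonzero $b\in R^J$. Let $(T_q)$ be the family \eqref{eq:closed}. Replacing $g$ by $bg$ in \eqref{eq:atomic} gives
\[ \sum_{q<\at}\pa_{\ma qw_J}\bigl(b\,T_q(f)\,g\bigr)=0 . \]
So $((1+b)T_q)$ is also an atomic Leibniz rule, and we are done unless $bT_q=0$ for all $q$.

In that case, consider the coset $r$ with $\ma r=w_Mt$. It has $T_r=w_J\pa_t$, so $b\,\pa_t(R^J)=0$. By McCoy's theorem \cite{McC}, an ideal of a polynomial ring over $\Bbbk$ which has nonzero annihilator is killed by a nonzero element of $\Bbbk$. So there is a nonzero $c\in\Bbbk$ with $c\,\pa_t(R^J)=0$, that is, with $cR^J\subset R^M$. Since $\ell(\ma rw_J)=\ell(\mi\at)-1>0$, the operator $\pa_{\ma rw_J}$ kills $cR^J$. Replacing $T_r(f)$ by $T_r(f)+cf$ therefore gives a second rule.
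\end{proof}

\begin{proof}[Proof of (2)]
Here $\ell(\mi\at)>1$, because $t$ does not commute with all of $J$. By (1) and Lemmas \ref{lem:nondeg} and \ref{lem:galois}, the rule is unique if and only if $Z\subset W_J$. A normal subgroup of $W_M$ contained in $W_J$ fixes every point in the orbit of a nonzero $W_J$-fixed vector of the geometric representation. That representation is irreducible and faithful, so the subgroup is trivial.
\end{proof}

\begin{proof}[Proof of (3)]
If $f\in\mi p^{-1}(R^I)$, then Theorem \ref{B} provides the rule. Conversely, assume \eqref{eq:anyrule}. Faithfulness forces the simple roots to be nonzero, so $(S,J)$ is independent by Lemma \ref{lem:galois}. Thus
\begin{equation}\label{eq:lifted}
\sR_p(f)=hD_{\ma p}+\sum_{q<p}D_{\ma qw_J}\,b_q\,D_J .
\end{equation}
Expand both sides in the left basis, and keep only the terms $D_x$ with $x\in p$. By \eqref{eq:RtoL} and \eqref{eq:expand}, what remains is $\sL_p(\mi p(f))=hD_{\ma p}$. Since $\NH$ is free over $\NH_I$, we may cancel $D_{w_I\ma p}$ and get $D_I\,\mi p(f)=hD_I$. Multiplying on the right by $D_s$, for $s\in I$, gives $D_I\,\pa_s(\mi p(f))=0$. Hence $\mi p(f)\in R^I$, and then $h=\mi p(f)$. Comparing \eqref{eq:lifted} with \eqref{eq:LtoR}, we get $b_q=T^p_q(f)$ from Lemma \ref{lem:basic}(2).

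So the rule exists for all $f\in R^J$ exactly when $\mi p(R^J)\subset R^I$. By Lemma \ref{lem:galois} this means $\mi p^{-1}W_I\mi p\subset W_J$, and by \eqref{eq:howlett} this means $\LR(p)=I$.
\end{proof}

\section{Unbalanced realizations}\label{s:unbalanced}

In this section $V$ is an arbitrary realization. We fix a reduced word for each $w\in W$ and use it to define $\pa_w$ and $D_w$.

The standard identity $[k]_s[k]_t=[k-1]_s[k+1]_t+1$ gives $\kappa_{st}\kappa_{ts}=1$. If $m_{st}$ is even, then $\kappa_{st}=\kappa_{ts}$, because odd quantum numbers do not depend on the color. Redefine $C$ and $\NH$ using the twisted braid relations
\begin{equation}\label{eq:twistedbraid}
D_{s_1}\cdots D_{s_m}=\kappa_{st}\,D_{s_2}\cdots D_{s_{m+1}} .
\end{equation}

\begin{lem}\label{lem:twistedC}
The $D_w$ form a $\Bbbk$-basis of $C$.
\end{lem}

\begin{proof}
By Tits' solution of the word problem, non-reduced words vanish in $C$, and the reduced words for $w$ are connected by braid moves. It remains to show that the product of the scalars $\kappa_{st}$ along any closed path of braid moves is $1$.

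By another theorem of Tits \cite[Theorem 2.17]{Ron}, closed paths are generated by three kinds: a move followed by its inverse, a square formed by two disjoint moves, and a closed path taking place in a finite parabolic subgroup of rank three. The first two kinds have product $1$. So we may assume that $W$ is finite of rank three.

Rescaling the $D_s$ by units does not change the product along a closed path. As the Coxeter graph is a forest, we may rescale so that $\kappa_{st}=1$ whenever $m_{st}$ is odd. Also $\kappa_{st}=1$ when $m_{st}=2$. At most one pair $\{s,t\}$ remains, with $m_{st}\ge4$ even and $\kappa_{st}=\kappa_{ts}=\kappa_{st}^{-1}$. By \cite[Theorem 2.3(b)]{GrPo}, which extends a result of Bergeron, Ceballos and Labb\'e, a closed path contains an even number of moves whose pair is conjugate to $(s,t)$ or $(t,s)$. Here these are exactly the moves for $\{s,t\}$, so the product is $1$.
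\end{proof}

In \eqref{eq:skew}, we now weight each subword by the unit $u$ such that its product in $C$ is $uD_x$.

\begin{prop}
Theorems \ref{A}, \ref{B} and \ref{C} hold for every realization, after each of the operators $T_q$ and $T^p_q$ is multiplied by a suitable unit of $\Bbbk$.
\end{prop}

\begin{proof}
Proposition \ref{prop:PBW} holds with the same proof, using Lemma \ref{lem:twistedC} and $P=E_{s_1}\cdots E_{s_m}-\kappa_{st}E_{s_2}\cdots E_{s_{m+1}}$. Indeed, \eqref{eq:chevalley} and $\kappa_{st}\kappa_{ts}=1$ again give $Pv=w(v)P$. Reversing words preserves the relations \eqref{eq:twistedbraid}, since $\kappa_{st}=\kappa_{ts}$ for even $m$. So $*$ exists.

Now $D_x^*$ is a unit multiple of $D_{x^{-1}}$, and $D_xD_y=u(x,y)D_{xy}$ for a unit $u(x,y)$ when lengths add. In the rest of \S\S\ref{s:nilhecke}--\ref{s:unique}, these units only rescale individual terms and coefficients. This does not affect whether a coefficient vanishes or lies in some $R^K$.

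The one argument which combines terms from different factorizations is the proof of \eqref{eq:long1}. There we give the term $(x,y)$ the extra factor $u(x,y)^{-1}$. The paired terms $(xs,y)$ and $(x,sy)$ become multiples of $D_xD_sF$ and $D_x\pa_s(F)$, with extra factors
\[ u(xs,y)^{-1}u(x,s)^{-1}\qquad\text{and}\qquad u(x,sy)^{-1}u(s,y)^{-1}. \]
These are equal by associativity, so the proof is unchanged.

Finally, no unit appears in the leading term of \eqref{eq:atomic} or \eqref{eq:general}. Indeed, let $h\in R^I$ and write $hD_{\ma pw_J}D_J=\sum_{q\le p}\sR_q(b_q)$. Comparing left coefficients at $\ma p$ gives $h=\ma pw_J(b_p)$, so $b_p=\mi p^{-1}(h)$.
\end{proof}

\section{Polynomial forcing}\label{s:forcing}

\subsection{Double leaves and lower terms}

Assume now that $V$ is a Frobenius realization \cite[Definition 3.5]{EKLP}. Thus $V$ is balanced, satisfies generalized Demazure surjectivity, and is faithful on each finite parabolic subgroup. We use two consequences. First, no simple root is a zero divisor. Second, for finitary $L\subset K$, the ring $R^L$ is free of finite rank over $R^K$, and the pairing $(f,g)\mapsto\pa_{w_Kw_L}(fg)$ admits dual bases. In particular $(K,L)$ is independent, by Lemma \ref{lem:nondeg}.

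A sequence of finitary subsets $I_\bullet=[[I=I_0\subset K_1\supset I_1\subset\dots\subset K_m\supset I_m=J]]$ is a \emph{reduced expression} for the coset $q$ \cite{EKo} if
\begin{equation}\label{eq:rex}
\ma q=(w_{K_1}w_{I_1}).(w_{K_2}w_{I_2}).\cdots.(w_{K_m}w_{I_m}).w_J .
\end{equation}
Its Bott--Samelson bimodule is $\BS(I_\bullet)=R^{I_0}\ot_{R^{K_1}}R^{I_1}\ot\cdots\ot_{R^{K_m}}R^{I_m}$.

Identify $\End(B_\at)$ with $B_\at$ by evaluation at $1\ot1$. The ideal $\End_{<\at}(B_\at)$ is spanned by the endomorphisms which factor through some $\BS(I_\bullet)$, with $I_\bullet$ a reduced expression for a coset $q<\at$. The double leaf $\DLL_r(q,b)$ is an endomorphism which factors through a reduced expression for $q$ \cite[Definition 4.6]{EKLP}. So $\DL_{<\at}\subset\End_{<\at}(B_\at)$. Beyond this we only need its value \cite[Lemma 4.10]{EKLP}. If $\{c_i\}$ and $\{d_i\}$ are dual bases of $R^J$ over $R^M$, then
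\begin{equation}\label{eq:DLL}
\DLL_r(q,b)=\sum_i\pa_{\ma qw_J}(b\,c_i)\ot d_i .
\end{equation}

Let $R_\at$ be $R^I$, with $R^J$ acting on the right through $\mi\at$. Then $\mu\colon B_\at\to R_\at$ is a bimodule map.

\begin{lem}\label{lem:vanish}
If $I_\bullet$ is a reduced expression for $q<\at$, then $\Hom(\BS(I_\bullet),R_\at)=0$.
\end{lem}

\begin{proof}
Let $Q$ be as in \eqref{eq:triangular}, and let $Q_x$ denote $Q$ with its right action twisted by $x$. We claim that, for finitary $L\subset K$, the map
\begin{equation}\label{eq:split}
Q\ot_{R^K}R^L\longrightarrow\bigoplus_{x\in W_K\cap W^L}Q_x,\qquad h\ot f\mapsto(h\,x(f))_x
\end{equation}
is an isomorphism. Both sides are free of finite rank over $Q$. So it suffices to show that these $x$ form a $Q$-basis of the dual module $\Hom_{R^K}(R^L,Q)$. By the Frobenius property, that module is spanned by the maps $g\mapsto\pa_{w_Kw_L}(fg)$, and hence by the $\pa_x$, using \eqref{eq:expand}. The $\pa_x$ are independent, so the claim follows from \eqref{eq:triangular}.

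Applying \eqref{eq:split} repeatedly, we see that $Q\ot_{R^I}\BS(I_\bullet)$ is a direct sum of bimodules $Q_x$, where $x=x_1\cdots x_m$ and $x_i\in W_{K_i}\cap W^{I_i}$. By \eqref{eq:rex}, each such $x$ lies in $W_M$ and satisfies $\ell(x)\le\ell(\ma qw_J)<\ell(\mi\at)$. So $xW_J\ne\mi\at W_J$.

By \eqref{eq:split} for $J\subset M$, some element of $Q\ot_{R^M}R^J$ acts as $0$ on all these $Q_x$ and as $1$ on $Q_{\mi\at}$. Thus every bimodule map $Q\ot_{R^I}\BS(I_\bullet)\to Q_{\mi\at}$ is zero. The lemma follows, since $R_\at$ embeds in $Q_{\mi\at}$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

\begin{proof}
The map
\[ B_\at\to\Hom_{R^M}(R^J,R^I),\qquad h\ot f\mapsto\bigl(g\mapsto h\,\pa_\at(fg)\bigr) \]
is bijective, with inverse $\phi\mapsto\sum_i\phi(c_i)\ot d_i$. By \eqref{eq:DLL}, it sends $\DLL_r(q,b)$ to the map $g\mapsto\pa_{\ma qw_J}(bg)$. In particular $\DLL_r(\at,b)=1\ot b$. For $f,f'\in R^J$, Theorem \ref{A} with $f'g$ in place of $g$ becomes
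\begin{equation}\label{eq:force}
1\ot ff'-\mi\at(f)\ot f'=\sum_{q<\at}\DLL_r\bigl(q,T_q(f)f'\bigr).
\end{equation}
The case $f'=1$ is the first claim.

Since $R^I=\mi\at(R^J)$, equation \eqref{eq:force} shows that double leaves span $B_\at$. If $\sum_q\DLL_r(q,b_q)=0$, then $\sum_qD_{\ma qw_J}b_q$ kills $R^J$. So all $b_q$ vanish, by \eqref{eq:indep} and Lemma \ref{lem:basic}(2). This is the second claim.

The left sides of \eqref{eq:force} lie in $\ker\mu$. They span it, because modulo their span every element of $B_\at$ has the form $1\ot F$, and $\mu(1\ot F)=\mi\at(F)$. Hence
\[ \ker\mu\subset\DL_{<\at}\subset\End_{<\at}(B_\at). \]
Conversely, if $\phi\in\End_{<\at}(B_\at)$, then $\mu\circ\phi=0$ by Lemma \ref{lem:vanish}. So $\phi(1\ot1)\in\ker\mu$, and the three modules coincide.
\end{proof}

\section{The closed formula in type \texorpdfstring{$A$}{A}}

Let $W_M=\symm_n$ act on $\Z[x_1,\dots,x_n]$, and let $W_J=\symm_a\times\symm_b$ with $a+b=n$. The elements $z_q$ are the minimal representatives of the $(J,J)$-cosets. So the cosets below $\at$ can be labeled $q_k$, for $1\le k\le\min(a,b)$, where $z_{q_k}$ exchanges the blocks $\{a-k+1,\dots,a\}$ and $\{a+1,\dots,a+k\}$. This permutation has length $k^2$.

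The Schur polynomials $s_\lambda(x_1,\dots,x_a)$ span $R^J$ over $R^M$, so the following result determines all the operators.

\begin{prop}
For $f=s_\lambda(x_1,\dots,x_a)$, we have
\[ T_{q_k}(f)=(-1)^{k+1}\sum_{\nu}s_{\lambda/(\nu+k^k)}(x_{k+1},\dots,x_a)\;s_\nu(x_1,\dots,x_k,x_{n-k+1},\dots,x_n). \]
Here $\nu$ runs over the partitions with at most $k$ parts, and $\nu+k^k=(\nu_1+k,\dots,\nu_k+k)$.
\end{prop}

\begin{proof}
Write $f=\sum_\rho s_{\lambda/\rho}(x_1,\dots,x_{a-k})\,s_\rho(x_{a-k+1},\dots,x_a)$, where $\rho$ has at most $k$ parts. The operator $\pa_{z_{q_k}}$ acts only on the second factor.

Put $\delta=(k-1,\dots,0)$. By the bialternant formula, the image of that factor is the alternant in $x_{a-k+1},\dots,x_{a+k}$ with exponents $(\rho+\delta,\delta)$, divided by the Vandermonde determinant. If $\rho_k<k$, two exponents coincide and the result is zero. Otherwise $\rho=\nu+k^k$, and the result is $s_\nu(x_{a-k+1},\dots,x_{a+k})$. Now apply $w_J$ and the sign in \eqref{eq:closed}.
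\end{proof}

In particular, $T_{q_k}(f)=0$ unless $\lambda$ contains a $k\times k$ square. For a single row $\lambda=(i)$, only $k=1$ survives, and it gives the complete symmetric polynomial $h_{i-1}(x_1,\dots,x_a,x_n)$. This special case is \cite[Theorem 6.3]{EKLP}.

\end{document}
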